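\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vcentermath]{youngtab}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\mathcal{F}l}

\title{Singularities of Schubert Varieties within a Staircase Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lanini and McNamara that every singularity of a type~$A$ Schubert variety occurs, up to smooth equivalence, for two permutations in the same right Kazhdan--Lusztig cell. Their recursive algorithm is replaced by multiplication by one fixed permutation, the reading word of a staircase tableau. This places all of $S_n$ inside a single right cell of $S_{n(n+1)/2}$ as a parabolic coset, and the singularities can then be compared using only the Bruhat decomposition.
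\end{abstract}

\section{Introduction}

Write $\Fl_n$ for the complete flag variety of $\C^n$. The invertible upper triangular matrices act on it with one orbit $C_w$ for each $w\in S_n$, and the closure of this orbit is the Schubert variety~$X_w$. Inclusions of Schubert varieties give the Bruhat order $\leq$ on $S_n$.

Kazhdan and Lusztig \cite{KL79} partitioned every Coxeter group into right cells, each of which carries a representation of the Hecke algebra. The right cells of $S_n$ are the fibres of the map $w\mapsto P(w)$, where $P(w)$ is the Robinson--Schensted insertion tableau.

The purpose of this note is to give a simpler proof of the following result.

\begin{Theorem}[{Lanini--McNamara \cite[Theorem~1.1]{LM}}]\label{thm:main}
For every pair $x\leq y$ in $S_n$ one can find $N\geq n$ and a pair $v\leq w$ in $S_N$ for which
\begin{itemize}\itemsep=0pt
\item $v$ and $w$ lie in one right cell;
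\item the singularities of $X_w$ at $v$ and of $X_y$ at $x$ are smoothly equivalent.
\end{itemize}
\end{Theorem}

Here is the construction. Put $N=n(n+1)/2$. Let $T$ be the tableau of staircase shape $(n,n-1,\dots,1)$ obtained by writing $1,2,\dots,N$ down the first column, then down the second, and so on. Let $z\in S_N$ be the permutation whose one line notation lists the rows of $T$, each from left to right, starting with the bottom row. Regard $S_n$ as the subgroup of $S_N$ permuting $N-n+1,\dots,N$. We show that
\begin{equation}\label{eq:vw}
v=zx,\qquad w=zy
\end{equation}
have the required properties.

There are two steps. Adjacent rows of $T$ interlace, and this forces $P(zx)=T$ for every $x\in S_n$ (Lemma~\ref{lem:staircase}). The last $n$ entries of $z$ increase, and this makes $\C^{\ell(z)}\times X_y$ an open subset of $X_{zy}$, where $\ell$ counts inversions (Lemma~\ref{lem:product}). The only results quoted in the proof are the description of right cells recalled above and the Bruhat decomposition.

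Theorem~\ref{thm:main} was preceded by computer-found examples of complicated behaviour within a cell, due to McLarnan--Warrington \cite{MW} and Williamson \cite{williamson}. The only earlier proof of the theorem known to us is the one in \cite{LM}. It locates the smallest entry at which $P(x)$ and $P(y)$ disagree, prefixes new letters to both permutations to repair the disagreement, renumbers, and repeats. Each round is shown to be an interval pattern embedding, and the singularities are compared by an isomorphism theorem of Woo and Yong \cite[Theorem~4.2]{WY}. A further induction gives $N\leq n(n+1)/2$. With \eqref{eq:vw} there is no algorithm to analyse, the results of \cite{WY} are not needed, and the bound on $N$ is visible from the start. The conclusion is also stronger, since one cell serves all pairs $x\leq y$ at once. On the other hand, for a particular pair the algorithm of \cite{LM} may return a smaller $N$.

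Both steps have precedents. The idea of equalising $P$ symbols by a common prefix is that of \cite{LM}. The bumping argument in Lemma~\ref{lem:staircase} is a version, for words without repeated letters, of the one by which Turaev \cite[Proposition~3.1]{turaev} solves the equation $Xu=Xv$ in the plactic monoid when $u$ and $v$ have equal content. The lemma can also be extracted from the known description of the cell of the longest element of a Young subgroup; see for instance \cite[Section~6]{nguyen}. Lemma~\ref{lem:product} is a standard property of the projection to a partial flag variety, and its local form is a special case of \cite[Theorem~4.2]{WY}. We prove both lemmas in full. What this note contributes is the observation that together they give Theorem~\ref{thm:main}.

The two steps are carried out in Sections~\ref{sec:RS} and~\ref{sec:cosets}. In Section~\ref{sec:applications} we record uniform versions of two applications from \cite{LM}.

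\section{Robinson--Schensted insertion}\label{sec:RS}

All our tableaux have distinct entries, which increase along rows and down columns. To \emph{insert} a new number $a$ into a tableau, look at the top row. If no entry there exceeds $a$, append $a$ to that row. Otherwise $a$ takes the place of the leftmost entry $b>a$, and the \emph{bumped} entry $b$ is inserted into the tableau formed by the remaining rows. For a permutation $w=[w(1)\dots w(N)]$, the tableau $P(w)$ results from inserting $w(1),\dots,w(N)$, in this order, into the empty tableau.

We need the ``if'' half of the following classical result.

\begin{Theorem}[{\cite[Section~5]{KL79}, \cite[Theorem~A]{ariki}}]\label{thm:cells}
Elements $v,w\in S_N$ share a right cell if and only if $P(v)=P(w)$.
\end{Theorem}

Let $T$ and $z$ be as in the introduction. Denote by $R_k$ the row of $T$ of length $k$. Then $z$ is the concatenation $R_1R_2\cdots R_n$. For $x\in S_n$, the word $zx$ consists of $R_1\cdots R_{n-1}$ followed by the entries of $R_n$ arranged in the same relative order as $x(1),\dots,x(n)$.

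\begin{Lemma}\label{lem:staircase}
We have $P(zx)=T$ for every $x\in S_n$.
\end{Lemma}

\begin{proof}
Let $T_k$ be the tableau formed by the bottom $k$ rows of $T$, so that $T_0$ is empty and $T_n=T$. It suffices to show that \emph{inserting the entries of $R_k$ into $T_{k-1}$, in any order, gives~$T_k$}.

This is clear for $k=1$. For $k>1$, write $R_k=a_1\dots a_k$ and $R_{k-1}=b_1\dots b_{k-1}$. As $T$ was filled column by column,
\[
a_1<b_1<a_2<b_2<\dots<b_{k-1}<a_k.
\]
The top row of $T_{k-1}$ is $b_1\dots b_{k-1}$. No matter which of the other $a_i$ have already entered this row, the inequalities show that $a_j$ bumps $b_j$ if $j<k$, and that $a_k$ is appended at the end. So the top row becomes $R_k$, while the entries of $R_{k-1}$ are inserted, in some order, into $T_{k-2}$. By induction, they turn it into $T_{k-1}$.
\end{proof}

\begin{Example}
For $n=4$, writing $a$ for $10$, we have
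\[
T=\young(158a,269,37,4)\,,\qquad z=[437269\,158a].
\]
The pair $x=[1324]$, $y=[3412]$ is sent to $v=[437269\,185a]$, $w=[437269\,8a15]$. The first six letters of $w$ produce $T_3$, and the last four act as follows:
\[
\young(269,37,4)\xrightarrow{\,8\,}
\young(268,379,4)\xrightarrow{\,a\,}
\young(268a,379,4)\xrightarrow{\,1\,}
\young(168a,279,3,4)\xrightarrow{\,5\,}
\young(158a,269,37,4)\,.
\]
\end{Example}

The next statement is not used in the proof of Theorem~\ref{thm:main}. It shows that no construction by a common prefix can handle all pairs with a smaller $N$, so that the bound of \cite[Proposition~2.6]{LM} is sharp. We make no claim about the least possible $N$ in Theorem~\ref{thm:main} itself.

\begin{Proposition}\label{prop:sharp}
Let $v,w\in S_M$ agree in their first $M-n$ entries, and suppose that the last $n$ entries increase in $v$ and decrease in $w$. If $P(v)=P(w)$, then $M\geq n(n+1)/2$.
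\end{Proposition}

\begin{proof}
The last $n$ insertions create the same set of $n$ boxes for $v$ as for $w$. By the row bumping lemma \cite[Section~1.1]{fulton}, inserting an increasing sequence creates boxes in distinct columns, and inserting a decreasing sequence creates boxes in distinct rows. Hence each of the $n$ new boxes ends a row of $P(v)$, and these $n$ rows have distinct lengths. Thus $M\geq 1+2+\dots+n$.
\end{proof}

\section{Parabolic cosets}\label{sec:cosets}

We begin by fixing the meaning of the second condition in Theorem~\ref{thm:main}.

\begin{Definition}
The singularities of a variety $X$ at $p$ and of a variety $Y$ at $q$ are \emph{smoothly equivalent} if there are smooth morphisms $X\leftarrow Z\to Y$ and a point of $Z$ whose images are $p$ and $q$.
\end{Definition}

Let $G=\mathrm{GL}_N(\C)$, let $B$ be its upper triangular subgroup, and let $U$ and $U^-$ be its upper and lower unitriangular subgroups. We identify $w\in S_N$ with the matrix $e_i\mapsto e_{w(i)}$. Then $\Fl_N=G/B$ is the disjoint union of the Schubert cells $C_w=BwB/B$, and ``the point $w$'' means~$wB$.

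Put $m=N-n$, embed $\mathrm{GL}_n$ in $G$ by $g\mapsto\operatorname{diag}(I_m,g)$, and let $B_n=B\cap\mathrm{GL}_n$. The parabolic subgroup $H=\mathrm{GL}_n\cdot B$ has Weyl group $S_n$, and we identify
\[
\Fl_n=\mathrm{GL}_n/B_n=H/B\subseteq G/B.
\]
The Schubert cells of $\Fl_n$ become the sets $C_x=B_nxB/B$ with $x\in S_n$. Let $\pi\colon G/B\to G/H$ be the projection, which remembers the first $m$ steps of a flag.

Suppose that $z\in S_N$ satisfies
\begin{equation}\label{eq:increasing}
z(m+1)<z(m+2)<\dots<z(N),
\end{equation}
that is, $z$ is the shortest element of $zS_n$. The group $U_z=U\cap zU^-z\inv$ is an affine space of dimension $\ell(z)$, and the Bruhat decomposition of $G/H$ (see, e.g., \cite[Part~II, Chapter~13]{jantzen}) says that
\begin{equation}\label{eq:bruhat}
U_z\longrightarrow O:=BzH/H,\qquad u\mapsto uzH,
\end{equation}
is an isomorphism of varieties. Concretely, the first $m$ columns of $uz$ are the reduced echelon basis of the partial flag $uzH$.

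\begin{Lemma}\label{lem:product}
If $z$ satisfies \eqref{eq:increasing} and $y\in S_n$, then $(u,F)\mapsto uzF$ is an open immersion $U_z\times X_y\to X_{zy}$.
\end{Lemma}

\begin{proof}
The map
\[
\varphi\colon U_z\times\Fl_n\longrightarrow\pi\inv(O),\qquad (u,F)\mapsto uzF,
\]
is an isomorphism: its inverse sends $F'$ to $\big(u,(uz)\inv F'\big)$, where $u$ corresponds to $\pi(F')$ under~\eqref{eq:bruhat}. By \eqref{eq:increasing} we have $zB_nz\inv\subseteq B$, so for each $x\in S_n$
\begin{equation}\label{eq:cells}
\varphi(U_z\times C_x)=U_z\big(zB_nz\inv\big)zxB/B\subseteq C_{zx}.
\end{equation}
As $x$ varies, the sets on the left cover $\pi\inv(O)$, while those on the right are pairwise disjoint subsets of $\pi\inv(O)$. Hence all these inclusions are equalities. Taking $x=y$ and passing to closures in $\pi\inv(O)$, we get
\[
\varphi(U_z\times X_y)=X_{zy}\cap\pi\inv(O).
\]
This set is open in $X_{zy}$, because $\pi(X_{zy})\subseteq\overline{O}$ and the orbit $O$ is open in its closure.
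\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z$ be the reading word of $T$, and put $v=zx$ and $w=zy$. By Lemma~\ref{lem:staircase} and Theorem~\ref{thm:cells}, they lie in one right cell.

The word $z$ ends with the top row of $T$, so \eqref{eq:increasing} holds. The projection and the open immersion of Lemma~\ref{lem:product} are smooth morphisms
\[
X_y\longleftarrow U_z\times X_y\longrightarrow X_w.
\]
Since $x\leq y$, the middle term contains the point $(1,xB)$, whose images are $xB$ and $vB$. Thus $vB\in X_w$, that is $v\leq w$, and the two singularities are smoothly equivalent.
\end{proof}

\begin{Remark}
The whole Bruhat interval $[v,w]$ lies in the right cell of $z$. Indeed, if $v\leq t\leq w$, then $X_t$ meets the open subset $X_w\cap\pi\inv(O)$ of $X_w$. So does its dense subset $C_t$, and therefore $t\in zS_n$.
\end{Remark}

\section{Some applications}\label{sec:applications}

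The corollaries below are those of \cite[Sections~4.1 and~4.2]{LM}, now with a cell that is independent of $x$ and $y$. Throughout, $z$ is the reading word of $T$.

\subsection{Characteristic cycles}

Let $m_{x,y}$ be the multiplicity of the closure of the conormal bundle of $C_x$ in the characteristic cycle of the intersection cohomology complex of $X_y$. Characteristic cycles are compatible with restriction to open subsets and with products by an affine space, and the open immersion of Lemma~\ref{lem:product} carries $U_z\times C_x$ onto $C_{zx}$. This gives:

\begin{Corollary}
We have $m_{zx,zy}=m_{x,y}$ for all $x\leq y$ in $S_n$.
\end{Corollary}

Kashiwara and Saito \cite{KS} found $x<y$ in $S_8$ with $m_{x,y}\neq0$, so the staircase cell of $S_{36}$ contains such a pair as well. As explained in \cite{williamson}, a pair of this kind within a cell yields a simple highest weight module whose associated variety is reducible. The examples in \cite{LM,williamson} are smaller, lying in $S_{12}$.

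\subsection{Kazhdan--Lusztig polynomials and \texorpdfstring{$W$}{W}-graphs}

The Kazhdan--Lusztig polynomial $P_{x,y}(q)$ records the local intersection cohomology of $X_y$ at~$x$ \cite{KL80}. Its coefficient in degree $(\ell(y)-\ell(x)-1)/2$ is the weight $\mu_{x,y}$ in the $W$-graph. Since $\ell(zx)=\ell(z)+\ell(x)$ for all $x\in S_n$, Lemma~\ref{lem:product} gives:

\begin{Corollary}
We have $P_{zx,zy}(q)=P_{x,y}(q)$ and $\mu_{zx,zy}=\mu_{x,y}$ for all $x\leq y$ in $S_n$.
\end{Corollary}

So all the edge weights of the $W$-graph of $S_n$ appear together in the $W$-graph of one cell of $S_{n(n+1)/2}$. For $n=10$ these include the weight $4$ by which McLarnan and Warrington \cite{MW} disproved the $0$-$1$ conjecture.

\end{document}
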